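# Imprimitivity and absorption for arbitrary Fell bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal B$ be a Fell bundle, not necessarily saturated, over a locally compact group $G$, and let $H$ be any closed subgroup. We classify the systems of imprimitivity for $\mathcal B$ over $G/H$ up to unitary equivalence, together with their intertwiners. This upgrades Ferraro's absorption principle from a weak equivalence to an explicit unitary equivalence. For open subgroups $H,K$, we also determine exactly when induction from $H$ weakly dominates induction from $K$ for all Fell bundles.

## 1. Introduction

### Setting

Groups are locally compact Hausdorff, and no countability is assumed. Representations act nondegenerately on Hilbert spaces, possibly zero. Inner products are linear in the second variable. We write $T_f$ for the integrated form of $T$ at $f\in C_c(\mathcal B)$.

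Fix a Fell bundle $\mathcal B=\{B_t\}_{t\in G}$ and a closed subgroup $H$. Put $M=G/H$ and $o=eH$, and let $G_x$ be the stabilizer of $x\in M$. A *system* (of imprimitivity) is a pair $(T,\pi)$ of representations of $\mathcal B$ and $C_0(M)$ on one Hilbert space such that
$$T_b\pi(\phi)=\pi(t\phi)T_b\quad(b\in B_t),\qquad (t\phi)(y)=\phi(t^{-1}y).$$

A representation $R$ of the reduction $\mathcal B_{G_x}$ on $\mathcal K$ induces a system $\operatorname{Ind}_xR$. Its space is the Hausdorff completion of $C_c(\mathcal B)\odot\mathcal K$ for
$$\langle f\otimes v,g\otimes w\rangle=\int_G\int_{G_x}\Big(\frac{\Delta_G(k)}{\Delta_{G_x}(k)}\Big)^{1/2}\langle v,R_{f(t)^*g(tk)}w\rangle\,dk\,dt. \tag{1}$$
This form is positive by [F1, §3]. Elements $b\in B_s$ and $\phi\in C_0(M)$ act on the first factor by $(bf)(t)=bf(s^{-1}t)$ and $(\phi f)(t)=\phi(tx)f(t)$.

Let $\|f\|_H$ be the supremum of $\|T_f\|$ over all $T$ induced from $\mathcal B_H$. The bundle has the *$H$-weak containment property* ($H$-WCP) if $\|\cdot\|_H$ is the norm of $C^*(\mathcal B)$.

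### Previous results

**Imprimitivity.** If $\mathcal B$ is saturated, Fell's extension of Mackey's theorem says that every system is induced from $\mathcal B_H$ [FD, XI.14.18]. For general bundles, [FD, XI.14.17] characterizes the systems induced from $\mathcal B_H$. The Mansfield-type theorems of [EQ, KMQW] give Morita equivalences with crossed products of larger algebras.

Ferraro asked whether, for every system, $T$ is weakly contained in a representation induced from $\mathcal B_H$ [F1, Question 1.7]. The theorem in [F1, §7.1] asserts this when $H$ has open normalizer. As stated, that assertion fails for some non-normal $H$ (Example 6.1).

**Absorption.** For saturated bundles, Fell proved that $T\otimes\operatorname{Ind}_H^GU\cong\operatorname{Ind}_o(T|_{\mathcal B_H}\otimes U)$ [FD, XI.13.9]. This fails without saturation [F2]. Exel and Ng obtained a weak equivalence for $H=\{e\}$ [EN]. The best general result I know is Ferraro's [F1, Theorem 5.3], [F2, Theorem 4.1]. It says that $T\otimes\operatorname{Ind}_H^GU$ is *weakly* equivalent to the family
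$$\{\operatorname{Ind}_x(T|_{\mathcal B_{G_x}}\otimes U^x)\}_{x\in M},\qquad U^{x}_h:=U_{r^{-1}hr}\ \text{ for a chosen } r \text{ with } ro=x.$$

**Weak containment.** Ferraro asked whether the $H$-WCP passes from $G$ to all Fell bundles over $G$ [F1, Question 1.2]. He proved this for normal $H$, for saturated bundles, and for bundles with enough unitary multipliers. In [F2, Introduction, question (4)] he asked when $\|\cdot\|_H$ equals
$$\|f\|_{H\uparrow G}:=\sup_{T,U}\|(T\otimes\operatorname{Ind}_H^GU)_f\|.$$
He gave sufficient conditions, such as normality of $H$.

### New results

Fix any dense set $D\subset M$ and a well-ordering $<$ of $D$. If $M$ is separable, a dense sequence will do. For $x\in D$, define the ideal
$$I_x=\overline{\operatorname{span}}\{B_t^*B_t:\ tx\in D,\ tx<x\}\subset B_e .$$
Call a family $(R^x)_{x\in D}$ *admissible* if each $R^x$ is a representation of $\mathcal B_{G_x}$ that vanishes on $I_x$.

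**Theorem A (imprimitivity).** *Let $\mathcal B$ be any Fell bundle and $H$ any closed subgroup.*

1. *Every system over $G/H$ is unitarily equivalent to $\bigoplus_{x\in D}\operatorname{Ind}_xR^x$ for an admissible family $(R^x)$.*
2. *The intertwiners between two such sums are exactly the operators $\bigoplus_x1\otimes a_x$, where $(a_x)$ is a bounded family of intertwiners between the two admissible families. In particular, $(R^x)$ is unique up to unitary equivalence.*

For example, every irreducible system is induced from a single conjugate of $H$.

**Theorem B (absorption).** *Let $T$ be a representation of $\mathcal B$ and $U$ a unitary representation of $H$. Let $T^x$ be the subrepresentation of $T|_{\mathcal B_{G_x}}$ on $\{\xi:T(I_x)\xi=0\}$. Then there is a unitary equivalence*
$$T\otimes\operatorname{Ind}_H^GU\ \cong\ \bigoplus_{x\in D}\operatorname{Ind}_x(T^x\otimes U^x).$$
*Moreover, $T\otimes\operatorname{Ind}_H^GU$ is quasi-equivalent to $\bigoplus_{x\in D}\operatorname{Ind}_x(T|_{\mathcal B_{G_x}}\otimes U^x)$.*

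Suppose $\mathcal B$ is saturated and $o=\min D$. Then $I_x=B_e$ for $x\ne o$, and we recover both of Fell's theorems. Taking $D=M$ and comparing kernels recovers Ferraro's principle.

We next decide when one subgroup suffices. Let $H$ be open, and let $\Omega=\{S\subset M:o\in S\}$. A *selector* $m$ assigns to each $S\in\Omega$ a probability measure $m_S$ on $S$. We require that, for some finite $F\subset M$, each $m_S$ is supported in $S\cap F$ and depends only on $S\cap F$.

**Definition.** An open subgroup $H$ is *selectively co-amenable* in $G$ if, for every compact $C\subset G$ and $\varepsilon>0$, there is a selector $m$ with
$$\|t\,m_S-m_{tS}\|_1<\varepsilon\qquad\text{whenever } t\in C \text{ and } S,\,tS\in\Omega. \tag{2}$$

Imposing (2) only for $S=M$ gives ordinary co-amenability.

**Theorem C.** *For open subgroups $H,K$ of $G$, the following are equivalent.*

1. *$\|\cdot\|_K\le\|\cdot\|_H$ for every Fell bundle over $G$.*
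2. *The same holds for every Fell bundle over $G$ with commutative unit fibre.*
3. *$K\cap H$ is selectively co-amenable in $K$.*

*In particular, every Fell bundle over $G$ has the $H$-WCP if and only if $H$ is selectively co-amenable in $G$.*

**Corollary D.** *For an open subgroup $H$, the following are equivalent.*

1. *For every Fell bundle and every system $(T,\pi)$ over $G/H$, the representation $T$ is weakly contained in one induced from $\mathcal B_H$.*
2. *$\|\cdot\|_H=\|\cdot\|_{H\uparrow G}$ for every Fell bundle over $G$.*
3. *$H\cap tHt^{-1}$ is selectively co-amenable in $H$ for every $t\in G$.*

Thus we determine exactly the open subgroups for which each of Ferraro's three questions above has a positive answer for all bundles. This covers all subgroups of discrete groups. I do not obtain such a criterion for non-open subgroups. Theorems A and B have no such restriction.

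## 2. Preliminaries

### Measures

We use the standard theory of [Fo, §2.6]. Choose a continuous $\rho:G\to(0,\infty)$ with $\rho(th)=\rho(t)\Delta_H(h)/\Delta_G(h)$ for $h\in H$. There is a Radon measure $\mu$ of full support on $M$ with
$$\int_G\psi\rho=\int_M\int_H\psi(sh)\,dh\,d\mu(so)\qquad(\psi\in C_c(G)).$$
The continuous function $c(t,so)=\rho(ts)/\rho(s)$ satisfies
$$c(st,y)=c(s,ty)c(t,y),\qquad \int\phi\,d\mu=\int\phi(ty)c(t,y)\,d\mu(y).$$
It also satisfies $c(k,x)=\Delta_{G_x}(k)/\Delta_G(k)$ for $k\in G_x$.

For $x=ro$, normalize Haar measure on $G_x$ by
$$\int_{G_x}\psi=\Delta_G(r)^{-1}\rho(r)^{-1}\int_H\psi(rhr^{-1})\,dh.$$
This does not depend on the choice of $r$. For $y=sx=r'o$, define a measure $\alpha_{y,x}$ on $\{t:tx=y\}$ by
$$\int\psi\,d\alpha_{y,x}=\int_{G_x}\frac{\psi(sh)}{c(sh,x)}\,dh=\Delta_G(r)^{-1}\int_H\frac{\psi(r'hr^{-1})}{\rho(r'h)}\,dh. \tag{3}$$
The last expression is continuous in $(r,r')$, hence in $(x,y)$. It also shows that, for every $x$,
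$$\int_G\psi=\int_M\int\psi\,d\alpha_{y,x}\,d\mu(y). \tag{4}$$

### Banach bundles

We use the following facts from [FD, II.13–15 and Appendix C].

- **(B1)** A vector space of sections with continuous norms and dense values determines a unique Banach bundle topology making those sections continuous.
- **(B2)** Consider a space of compactly supported continuous sections that is stable under multiplication by continuous functions. If it has dense values in each fibre, it is dense in the inductive limit topology.
- **(B3)** Every point of a Banach bundle over a locally compact space lies on a compactly supported continuous section. Fibrewise integrals of continuous integrands, with locally uniform compact supports, depend continuously on parameters.

For $f\in C_c(\mathcal B)$, the map $b\mapsto bf$ is continuous for the supremum norm. Also $e_if\to f$ uniformly for an approximate unit $(e_i)$ of $B_e$ [FD, VIII.12, VIII.16].

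Finally, every system has an integrated form $\Pi$ [FD, VIII.18]. It is a linear map on the compactly supported continuous functions $k:G\times M\to\mathcal B$ with $k(t,x)\in B_t$. It sends $(t,x)\mapsto\phi(x)f(t)$ to $\pi(\phi)T_f$, and it satisfies
$$\|\Pi(k)\|\le\int_G\sup_x\|k(t,x)\|\,dt.$$

## 3. Decomposing fields of Hilbert spaces

A *$\mathcal B$-field* is a Hilbert bundle $\mathcal E=\{E_y\}_{y\in M}$ with a continuous map $\mathcal B\times\mathcal E\to\mathcal E$ that restricts to bilinear maps $B_t\times E_y\to E_{ty}$. We require
$$a(bv)=(ab)v,\qquad \langle bv,w\rangle=\langle v,b^*w\rangle,\qquad\|bv\|\le\|b\|\|v\|,$$
and that $B_eE_y$ is total in $E_y$.

Let $L^2(\mathcal E)$ be the completion of $C_c(\mathcal E)$ in the $L^2(\mu)$-norm. The algebra $C_0(M)$ acts on it by multiplication, and $b\in B_t$ acts by
$$(T_b\zeta)(ty)=c(t,y)^{-1/2}\,b\,\zeta(y).$$

Each fibre $E_x$ carries a representation $\tau^x$ of $\mathcal B_{G_x}$. For $x\in D$, put
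$$N_x=\{v\in E_x:I_xv=0\}=\{v\in E_x: B_tv=0\text{ whenever }tx\in D,\ tx<x\}.$$
This subspace is $\tau^x$-invariant, because $thx=tx$ for $h\in G_x$. The family $(\tau^x|_{N_x})_{x\in D}$ is admissible.

**Proposition 3.1.** *For each $x\in M$, the formula*
$$W_x(f\otimes v)(sx)=\int_{G_x}c(sh,x)^{-1/2}f(sh)v\,dh \tag{5}$$
*defines an isometry from $\operatorname{Ind}_x\tau^x$ into $L^2(\mathcal E)$ that intertwines both actions. These isometries restrict to a unitary*
$$\bigoplus_{x\in D}\operatorname{Ind}_x(\tau^x|_{N_x})\longrightarrow L^2(\mathcal E).$$

*Proof.* **Isometry.** The right side of (5) is continuous in $s$ and depends only on $sx$. It therefore defines a continuous section supported in $(\operatorname{supp}f)x$. The inner product of $W_x(f\otimes v)$ and $W_x(g\otimes w)$ is
$$\int_M\int_{G_x}\int_{G_x}c(sh,x)^{-1/2}c(sk,x)^{-1/2}\langle v,f(sh)^*g(sk)w\rangle\,dk\,dh\,d\mu(sx).$$
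Replace $k$ by $hk$, and use $c(shk,x)=c(sh,x)c(k,x)$ together with (4). This gives
$$\int_G\int_{G_x}c(k,x)^{-1/2}\langle v,f(t)^*g(tk)w\rangle\,dk\,dt,$$
which is (1). Clearly $W_x$ intertwines the actions of $C_0(M)$. It intertwines those of $\mathcal B$ because $c(tsh,x)=c(t,sx)c(sh,x)$.

**Orthogonality.** Let $z<x$ in $D$, $w\in E_z$ and $v\in N_x$. Suppose $a\in B_s$, $b\in B_t$ and $sz=tx$. Then $s^{-1}tx=z$, so $\langle aw,bv\rangle=\langle w,a^*bv\rangle=0$. By (5), different summands have orthogonal images.

**Surjectivity.** The sections $W_x(f\otimes v)$, with $x\in D$ and $v\in N_x$, span a space stable under multiplication by continuous functions. By (B2), it suffices to show that their values are total in every fibre.

By (B3), we may concentrate $f$ near any given point of $\mathcal B$. So the closed span of these values at $y$ is
$$L_y=\overline{\operatorname{span}}\{B_tN_x:\ x\in D,\ tx=y\}.$$
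Note that $B_sL_y\subset L_{sy}$.

We first show that $L_x=E_x$ for $x\in D$, by transfinite induction. Nondegeneracy gives $N_x\subset L_x$. The definition of $N_x$ gives
$$N_x^\perp=\overline{\operatorname{span}}\{B_sE_z:\ z\in D,\ z<x,\ sz=x\}.$$
This lies in $L_x$, since $E_z=L_z$ for $z<x$.

Now let $y\in M$ be arbitrary. The map $t\mapsto t^{-1}y$ is open, so there is a net $t_i\to e$ with $t_i^{-1}y\in D$. For $f\in C_c(\mathcal B)$ and $v\in E_y$,
$$f(t_i)f(t_i)^*v\in B_{t_i}E_{t_i^{-1}y}\subset L_y.$$
Since $f(t_i)f(t_i)^*\to f(e)f(e)^*$ in the norm of $B_e$, we get $bb^*v\in L_y$ for every $b\in B_e$. Hence $L_y=E_y$. ∎

**Proof of Theorem B.** Let $T$ act on $\mathcal H$ and $U$ on $\mathcal K$. Form the Hilbert bundle $\mathcal E=G\times_H(\mathcal H\otimes\mathcal K)$, where $[sh,w]=[s,(1\otimes U_h)w]$. It is a $\mathcal B$-field under
$$b[s,w]=[ts,(T_b\otimes1)w]\qquad(b\in B_t).$$
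The representation on $L^2(\mathcal E)$ is the usual model of $T\otimes\operatorname{Ind}_H^GU$.

For $x=ro$, identify $E_x$ with $\mathcal H\otimes\mathcal K$ by $w\mapsto[r,w]$. Then $\tau^x=T|_{\mathcal B_{G_x}}\otimes U^x$ and $N_x=\{\xi:T(I_x)\xi=0\}\otimes\mathcal K$. Proposition 3.1 gives the unitary equivalence.

The proposition also shows that $L^2(\mathcal E)$ embeds in $\bigoplus_{x\in D}\operatorname{Ind}_x\tau^x$, and that this sum embeds in a multiple of $L^2(\mathcal E)$. This gives the quasi-equivalence. ∎

## 4. Proof of Theorem A

We attach a canonical $\mathcal B$-field to each system. The use of continuous densities of Gårding vectors is adapted from Ørsted's proof of Mackey's theorem [Ø].

**Proposition 4.1.** *Every system $(T,\pi)$ is unitarily equivalent to $L^2(\mathcal E)$ for a canonical $\mathcal B$-field $\mathcal E$. Under these equivalences, every intertwiner $a$ between systems acts pointwise, by operators $a_y:E_y\to E'_y$ with $\|a_y\|\le\|a\|$ and $a_{ty}(bv)=b(a_yv)$ for $b\in B_t$.*

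*Proof.* **Densities.** Let $\mathcal H$ be the space of the system. For $f,g\in C_c(\mathcal B)$, put
$$k_y(t,x)=\int f(s)^*g(st)\,d\alpha_{y,x}(s)\in B_t.$$
By (3) and (B3), this is continuous in $(y,t,x)$. It vanishes unless $t\in(\operatorname{supp}f)^{-1}\operatorname{supp}g$ and $x\in(\operatorname{supp}f)^{-1}y$. Hence $Q_y(f,g):=\Pi(k_y)$ is norm continuous in $y$. Moreover,
$$\|Q_y(f,g)\|\le\mathrm{const}\cdot\|f\|_\infty\|g\|_\infty \tag{6}$$
when $y$ and the supports of $f,g$ stay in fixed compact sets.

For $\phi\in C_c(M)$, covariance gives
$$T_f^*\pi(\phi)T_g=\iint\pi(s^{-1}\phi)\,T_{f(s)^*g(st)}\,dt\,ds=\Pi(k),$$
where $k(t,x)=\int_G\phi(sx)f(s)^*g(st)\,ds$. By (4), $k=\int\phi(y)k_y\,d\mu(y)$. Therefore
$$T_f^*\pi(\phi)T_g=\int_M\phi(y)Q_y(f,g)\,d\mu(y).$$

Let $\mathcal H_0$ be the span of the vectors $T_f\xi$. It is dense and $T$-invariant. By the last formula, for $u,v\in\mathcal H_0$ there is a continuous function $y\mapsto\langle u,v\rangle_y$ such that
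$$\langle u,\pi(\phi)v\rangle=\int_M\phi(y)\langle u,v\rangle_y\,d\mu(y)\qquad(\phi\in C_c(M)). \tag{7}$$
This function is unique, since $\mu$ has full support. It follows that each $\langle\cdot,\cdot\rangle_y$ is sesquilinear and positive semidefinite.

Let $E_y$ be the corresponding Hausdorff completion of $\mathcal H_0$, and let $u(y)$ be the image of $u$. By (B1), the sections $u(\cdot)$ define a Hilbert bundle $\mathcal E$.

**The action.** For $b\in B_t$, compare the densities in the identity $\langle T_bu,\pi(\phi)v\rangle=\langle u,\pi(t^{-1}\phi)T_{b^*}v\rangle$. We obtain
$$c(t,y)\langle T_bu,v\rangle_{ty}=\langle u,T_{b^*}v\rangle_y. \tag{8}$$
Since $T_{b^*b}$ commutes with $\pi$, we also have $\langle u,T_{b^*b}u\rangle_y\le\|b\|^2\langle u,u\rangle_y$. So
$$b\,u(y):=c(t,y)^{1/2}(T_bu)(ty)$$
defines an operator $E_y\to E_{ty}$ of norm at most $\|b\|$. The cocycle identity gives associativity, and (8) gives the adjoint relation.

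For $u=T_f\xi$ we have $b\,u(y)=c(t,y)^{1/2}(T_{bf}\xi)(ty)$. By (6), this is continuous in $(b,y)$. The norm bound and the density of the vectors $u(y)$ then give joint continuity of the action. Applying (6) to $e_if-f$ shows that $B_eE_y$ is total in $E_y$. So $\mathcal E$ is a $\mathcal B$-field.

**The equivalence.** By (7), the map $\sum\pi(\phi_i)u_i\mapsto\sum\phi_iu_i(\cdot)$, for $\phi_i\in C_c(M)$ and $u_i\in\mathcal H_0$, is isometric. Its domain is dense, its range is dense by (B2), and it intertwines both actions.

An intertwiner $a$ maps $\mathcal H_0$ into $\mathcal H_0'$. For $\phi\ge0$ it satisfies $\langle au,\pi'(\phi)au\rangle\le\|a\|^2\langle u,\pi(\phi)u\rangle$. Hence $a_yu(y):=(au)(y)$ is well defined and has the stated properties. ∎

**Proof of Theorem A.** Part (1) follows from Propositions 4.1 and 3.1.

For part (2), regard the admissible families as a category whose morphisms are bounded families of intertwiners. Let $\operatorname{Ind}$ be the functor $(R^x)\mapsto\bigoplus_x\operatorname{Ind}_xR^x$. Let $\operatorname{Fib}$ send a system to the family $(\tau^x|_{N_x})$ of its canonical field.

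By Proposition 4.1 and (5), an intertwiner $a$ satisfies $a_xN_x\subset N'_x$ and
$$aW_x(f\otimes v)=W'_x(f\otimes a_xv).$$
So $\operatorname{Fib}$ is a functor, and $\operatorname{Ind}\circ\operatorname{Fib}$ is naturally unitarily equivalent to the identity. We prove the same for $\operatorname{Fib}\circ\operatorname{Ind}$.

Let $(R^x)$ be admissible, with $R^x$ acting on $\mathcal K^x$. Let $\mathcal E$ be the canonical field of $\bigoplus_x\operatorname{Ind}_xR^x$. Put $\mathcal F=\operatorname{span}\,C_c(\mathcal B)*C_c(\mathcal B)$. This space is dense in $C_c(\mathcal B)$ in the inductive limit topology [FD, VIII.5.11].

For $f\in\mathcal F$ and $v\in\mathcal K^x$, the vector $f\otimes v$ lies in $\mathcal H_0$. Let $E_y^x$ be the closed span of the values $(f\otimes v)(y)$. By (7), these subspaces are orthogonal for different $x$. Together they are total, because $\xi\mapsto(T_f\xi)(y)$ is bounded. Thus
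$$E_y=\bigoplus_{x\in D}E^x_y,\qquad B_tE^x_y\subset E^x_{ty}.$$

Reading the isometry computation in Proposition 3.1 backwards, with $\phi g$ in place of $g$, identifies the density:
$$\langle f\otimes v,g\otimes w\rangle_{sx}=\int_{G_x}\int_{G_x}\frac{\langle v,R^x_{f(sh)^*g(sk)}w\rangle}{c(sh,x)^{1/2}c(sk,x)^{1/2}}\,dk\,dh. \tag{9}$$
We draw two conclusions from (9).

(a) Taking $s=e$ shows that
$$(f\otimes v)(x)\longmapsto\int_{G_x}c(h,x)^{-1/2}R^x_{f(h)}v\,dh$$
is an isometry $E^x_x\to\mathcal K^x$. It is onto by nondegeneracy. It intertwines $\tau^x$ with $R^x$, and it is natural in $R^x$.

(b) We have $E^x_y=\overline{\operatorname{span}}\{B_tE_x^x:tx=y\}$. To see this, let $(e_i)$ be an approximate unit of the ideal $J=\overline{\operatorname{span}}\{B_tB_t^*:tx=y\}$. The elements $f(t)f(t)^*$ with $tx=y$ lie in a compact subset of $J$. So $e_if\to f$ uniformly on $\{t:tx=y\}$. By (9), $e_i(f\otimes v)(y)\to(f\otimes v)(y)$. Hence $JE^x_y$ is total in $E^x_y$, and the claim follows from $B_t^*E_y^x\subset E^x_x$.

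Now fix $x\in D$. By (a) and admissibility, $E^x_x\subset N_x$. If $z<x$, then (b) gives $E^z_x\subset N_x^\perp$. If $z>x$, then $B_tE^z_z=0$ whenever $tz=x$, so (b) gives $E^z_x=0$. Therefore $N_x=E^x_x$, and (a) is the required natural unitary equivalence.

So $\operatorname{Ind}$ is an equivalence of categories, which proves part (2). ∎

## 5. Proof of Theorem C

Now $H$ is open, so $M$ is discrete. Let $Z=\{0,1\}^M$ be the compact space of subsets of $M$. Define $p_x\in C(Z)$ by $p_x(S)=1_S(x)$. Then $tp_x=p_{tx}$, and $p_op_{t^{-1}o}$ is the indicator function of $\{S: S,tS\in\Omega\}$.

We first treat the case $K=G$. Sufficiency is a compression argument modelled on the approximation property of [EN].

**Proposition 5.1.** *If $H$ is selectively co-amenable in $G$, then every Fell bundle over $G$ has the $H$-WCP.*

*Proof.* Let $T$ be a representation of $\mathcal B$ on $\mathcal H$. Let $q_x$ be the projection onto $\overline{\operatorname{span}}\{T(B_t)\mathcal H:to=x\}$. This is the support projection of the ideal $\overline{\operatorname{span}}\{B_tB_t^*:to=x\}$. So the $q_x$ are central in $T(B_e)''$, and $q_o=1$.

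For $b\in B_t$ we have $T_bq_x\mathcal H\subset q_{tx}\mathcal H$ and $T_b^*q_{tx}\mathcal H\subset q_x\mathcal H$. Hence $T_bq_x=q_{tx}T_b$. The commuting projections $q_x$ therefore define a unital representation $\sigma$ of $C(Z)$ with
$$\sigma(p_x)=q_x,\qquad T_b\sigma(\psi)=\sigma(t\psi)T_b.$$

Let $\lambda$ be the permutation representation on $\ell^2(M)$. Apply Proposition 3.1 to the constant field $E_x=\mathcal H$, with counting measure on $M$. The isometry $W_o$ identifies $\operatorname{Ind}_o(T|_{\mathcal B_H})$ with the subrepresentation of $T\otimes\lambda$ on $\bigoplus_xq_x\mathcal H$.

Given $f\in C_c(\mathcal B)$ and $\varepsilon>0$, choose $m$ as in (2) for $C=\operatorname{supp}f$. Put $\xi_x(S)=m_S(x)^{1/2}$ on $\Omega$, and $\xi_x=0$ elsewhere. Then
$$V\eta=\sum_x\sigma(\xi_x)\eta\otimes\delta_x$$
is an isometry from $\mathcal H$ into $\bigoplus_xq_x\mathcal H$. For $b\in B_t$,
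$$V^*(T_b\otimes\lambda_t)V=T_b\,\sigma(h_t),\qquad h_t(S)=\sum_x\xi_{tx}(tS)\,\xi_x(S).$$
We have $T_b=T_b\sigma(p_op_{t^{-1}o})$. When $t\in C$ and $S,tS\in\Omega$, we also have
$$0\le1-h_t(S)=\tfrac12\big\|\sqrt{tm_S}-\sqrt{m_{tS}}\big\|_2^2\le\varepsilon.$$
Integrating over $G$ gives $\|T_f\|\le\|f\|_H+\varepsilon\|f\|_1$. ∎

**Remark 5.2.** If $M$ is countable, the same proof works for Borel maps $S\mapsto m_S\in\operatorname{Prob}(S)$ satisfying (2), with no finiteness condition. One extends $\sigma$ to the bounded Borel functions on $Z$.

For the converse, we turn a Hahn–Banach obstruction into a Fell bundle. The use of Arveson's extension theorem in Step 3 is a familiar device in weak containment problems; see [BEW].

**Proposition 5.3.** *If $H$ is not selectively co-amenable in $G$, then some Fell bundle over $G$ with commutative unit fibre fails the $H$-WCP.*

*Proof.* Fix $C$ and $\varepsilon$ for which no selector satisfies (2). The identity component $G^0$ acts trivially on $M$, so in Steps 1 and 2 we replace $G$ by $G/G^0$. By van Dantzig's theorem, there is then a compact open subgroup $O\subset H$.

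**Step 1: a linear obstruction.** Let $\mathcal V$ be the real vector space of locally constant maps $S\mapsto v_S$ from $Z$ to the finitely supported functions on $M$. Give it the norm $\sup_S\|v_S\|_1$. The group acts isometrically by $(gv)_S=g(v_{g^{-1}S})$, with open stabilizers. The selectors, extended by zero off $\Omega$, form a nonempty convex $O$-invariant subset of $\mathcal V$.

Cover $C$ by cosets $Og_1,\dots,Og_n$. For a selector $m$, let $\bar m=\int_Oum\,du$, using normalized Haar measure. This is a finite convex combination of selectors, hence an $O$-invariant selector. It violates (2), so
$$\max_i\|p_op_{g_i^{-1}o}(\bar m-g_i^{-1}\bar m)\|\ge\varepsilon.$$
As $m$ varies, these $n$-tuples form a convex subset of $\mathcal V^n$ that misses the open $\varepsilon$-ball. By Hahn–Banach, there are bounded functionals $\ell_i$ such that $\ell_i(v)=\ell_i(p_op_{g_i^{-1}o}v)$ for all $v$, and
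$$\sum_i\ell_i(\bar m-g_i^{-1}\bar m)\ge\varepsilon\quad\text{for every selector }m.$$

The group $O_i=O\cap g_i^{-1}Og_i$ fixes $\bar m$, $g_i^{-1}\bar m$ and $p_op_{g_i^{-1}o}$. After averaging, we may therefore assume that $\ell_i$ is $O_i$-invariant. For $u\in O$, the functional
$$v\longmapsto\ell_i(uv-g_i^{-1}uv)=(\ell_i\circ u)\big(v-(u^{-1}g_iu)^{-1}v\big)$$
then depends only on the coset $(O_i\cap g_iO_ig_i^{-1})u$. So its integral over $O$ is a finite convex combination of such functionals.

We obtain finitely many $t_j\in G$ and bounded functionals $\Lambda_j$, each with open stabilizer, such that
$$\Lambda_j(v)=\Lambda_j(p_op_{t_j^{-1}o}v),\qquad\sum_j\Lambda_j(m-t_j^{-1}m)\ge\varepsilon\quad\text{for every selector }m. \tag{10}$$

**Step 2: a measure and an algebra.** Embed $\mathcal V$ isometrically in $C(Z\times[-1,1]^M)$ by sending $v$ to the function $(S,\omega)\mapsto\sum_x\omega_xv_S(x)$. Represent each $\Lambda_j$ by a signed measure, and project its variation to $Z$. Summing over $j$ gives a finite Radon measure $\nu_0$ on $Z$ with
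$$|\Lambda_j(v)|\le\int\|v_S\|_1\,d\nu_0(S)\quad\text{for all }j,v.$$
All the $\Lambda_j$ are fixed by an open, hence finite-index, subgroup of $O$. So we may replace $\nu_0$ by a multiple of its $O$-average, and assume it is $O$-invariant.

Choose a compact open symmetric set $C'=OC'O$ containing $O$ and all the $t_j$. Let $L$ be the open subgroup it generates. Let $\beta$ be left Haar measure restricted to $C'$ and normalized. Put
$$\nu=\sum_{n\ge0}2^{-n}\beta^{*n}*\nu_0.$$
Each term $\theta$ of this series is $O$-invariant, so $\beta*\theta\ge\beta(O)\,g\theta$ for $g\in C'$. Thus $g\nu\le2\beta(O)^{-1}\nu$ for $g\in C'$. It follows that $\nu$ is $L$-quasi-invariant. Each derivative $r_g=d(g\nu)/d\nu$, for $g\in L$, is bounded and is fixed by $O\cap gOg^{-1}$.

Let $A\subset L^\infty(Z,\nu)$ be the norm closure of the set of elements with open stabilizer in $L$. It is a commutative unital C\*-algebra with a continuous $L$-action. It contains the image of $C(Z)$ and all the $r_g$. Let $L$ act on families indexed by $M$ by $(ga)_x=g(a_{g^{-1}x})$.

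Since $\nu\ge\nu_0$, there are unique real functions $a_{j,x}\in L^\infty(Z,\nu)$, bounded by $1$, with
$$\Lambda_j(v)=\sum_x\int a_{j,x}(S)\,v_S(x)\,d\nu(S).$$
By uniqueness, the family $a_j=(a_{j,x})_x$ has open stabilizer and satisfies $a_j=p_op_{t_j^{-1}o}\,a_j$. Since each $G_x$ is open, the entries of $a_j$ lie in $A$. Put
$$s=\sum_j\big(a_j-r_{t_j}\cdot(t_ja_j)\big)\in\ell^\infty(M,p_oA).$$
After a change of variables, (10) reads
$$\int\sum_xs_x(S)\,m_S(x)\,d\nu(S)\ge\varepsilon\quad\text{for every selector }m. \tag{11}$$

We claim that there is a real $\underline s\in p_oA$ with
$$p_x(s_x-\underline s)\ge0\ \text{ for all }x\in M,\qquad\int\underline s\,d\nu\ge\varepsilon. \tag{12}$$
Put $s'_x=p_xs_x+\|s\|\,p_o(1-p_x)$. Let $\underline s$ be the lattice infimum of the $s'_x$ in $L^\infty(Z,\nu)$. The family $s'$ is fixed by an open subgroup, so $\underline s$ is too. Hence $\underline s\in p_oA$, and the first part of (12) holds.

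For the second part, let $F\ni o$ be finite. Almost everywhere on $\Omega$,
$$\min_{x\in F}s'_x(S)=\min_{x\in F\cap S}s_x(S).$$
Choose a minimizing point of $F\cap S$ measurably, and let $n_S$ be the point mass there. For finite $F'\supset F$, take the conditional expectation of $n$ onto the finite algebra generated by $\{p_x:x\in F'\}$, using $\delta_o$ on null atoms in $\Omega$. These conditional expectations are selectors. They converge to $n$ in $L^1$ as $F'$ increases, because the locally constant functions are dense.

So (11) gives $\int\min_{x\in F}s'_x\,d\nu\ge\varepsilon$. These minima decrease to $\underline s$, and normality of the integral proves (12).

**Step 3: the bundle.** Return to the original group $G$, and write $L$ for the inverse image of $L$. Define
$$B_t=p_op_{to}A\,\delta_t\quad(t\in L),\qquad B_t=0\quad(t\notin L).$$
Over $L$, this is the corner of the semidirect product bundle of $A$ cut out by $p_o$. Since $L$ is open and $t\mapsto p_{to}$ is locally constant, $\mathcal B$ is a Fell bundle over $G$. Its unit fibre $B_e=p_oA$ is commutative. Put $w_t=p_op_{to}\delta_t$ for $t\in L$.

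The bundle has a Koopman representation $T$ on $L^2(\Omega,\nu)$, given by
$$T_{a\delta_t}\eta=a\,r_t^{1/2}\,(t\eta).$$
It is continuous, because the locally constant functions are dense in $L^2(Z,\nu)$ and have open stabilizers under the Koopman unitaries.

Suppose that $\mathcal B$ has the $H$-WCP. Then $T$ is weakly contained in $T'$ for some system $(T',\pi)=\operatorname{Ind}_oR$, acting on a space $\mathcal H'$. The homomorphism $T'_f\mapsto T_f$ extends to multiplier algebras, where it sends $T'_b$ to $T_b$. By Arveson's theorem, it extends further to a unital completely positive map
$$\Psi:\mathbb B(\mathcal H')\to\mathbb B(L^2(\Omega,\nu)).$$
Every $T'_b$ lies in the multiplicative domain of $\Psi$.

Let $P_x=\pi(1_{\{x\}})$. These projections commute with $T'(B_e)$ and sum to $1$. The range of $P_x$ is the closed span of the vectors $f\otimes v$ with $f$ supported in $\{t:to=x\}$. Therefore
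$$P_x=T'(p_op_x)P_x. \tag{13}$$

For $a\in\ell^\infty(M,B_e)$, put
$$\Theta(a)=\sum_xT'(a_x)P_x,\qquad\Phi(a)=\Psi(\Theta(a)).$$
The map $\Phi$ is positive, unital and $B_e$-linear. Its values commute with $T(B_e)$, and hence with $C(\Omega)$. So they lie in the maximal abelian algebra $L^\infty(\Omega,\nu)$.

Let $t\in L$ and $a=p_op_{t^{-1}o}a$. Covariance gives $T'(w_t)\Theta(a)T'(w_t)^*=\Theta(ta)$. Applying $\Psi$ gives $\Phi(ta)=t\Phi(a)$. Consequently
$$\int\Phi(s)\,d\nu=\sum_j\int\big(\Phi(a_j)-r_{t_j}\cdot t_j\Phi(a_j)\big)\,d\nu=0.$$
On the other hand, (12) and (13) give
$$\Theta(s)-T'(\underline s)=\sum_xT'\big(p_x(s_x-\underline s)\big)P_x\ge0.$$
Hence $\Phi(s)\ge\underline s$, and so $\int\Phi(s)\,d\nu\ge\varepsilon$. This is a contradiction. ∎

**Proof of Theorem C.** The implication (1)⇒(2) is trivial.

(3)⇒(1). By Proposition 5.1, $\mathcal B_K$ has the $(K\cap H)$-WCP. Induction preserves weak containment and can be performed in stages [FD, XI.12.4, XI.12.15]. Therefore $\|\cdot\|_K\le\|\cdot\|_{K\cap H}\le\|\cdot\|_H$.

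(2)⇒(3). Suppose (3) fails. Proposition 5.3 gives a Fell bundle $\mathcal A$ over $K$, with commutative unit fibre, that fails the $(K\cap H)$-WCP. Extend it by zero fibres to a Fell bundle $\mathcal B$ over $G$. Then $C_c(\mathcal B)=C_c(\mathcal A)$, and the representations of $\mathcal B_H$ are those of $\mathcal A_{K\cap H}$.

By formula (1), $\|\cdot\|_K$ is the full norm of $\mathcal A$, while $\|\cdot\|_H$ is its $(K\cap H)$-norm. So (2) fails. ∎

**Proof of Corollary D.** By Theorem A, the supremum of $\|T_f\|$ over all systems is $\sup_x\|f\|_{G_x}$.

This supremum also equals $\|f\|_{H\uparrow G}$. Indeed, each $T\otimes\operatorname{Ind}_H^GU$ belongs to a system. Conversely, for any system $(T,\pi)$, the map $\eta\mapsto\sum_x\pi(1_{\{x\}})\eta\otimes\delta_x$ embeds $T$ in $T\otimes\lambda$.

So (1) and (2) each say that $\|\cdot\|_{G_x}\le\|\cdot\|_H$ for all $x$ and all bundles. By Theorem C, this means that $G_x\cap H$ is selectively co-amenable in $G_x$ for all $x$. Conjugating gives (3). ∎

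## 6. Examples

Taking $S=Ko$ in (2) gives a necessary condition. If $H$ is selectively co-amenable in $G$, then $K\cap H$ is co-amenable in $K$ for every closed subgroup $K$.

**6.1. One conjugate need not suffice.** Let $G=(\mathbb F_2\times\mathbb F_2)\rtimes\mathbb Z/2$, where the generator of $\mathbb Z/2$ swaps the two factors. Let $H=\mathbb F_2\times1$, and let $K=1\times\mathbb F_2=G_x$ be its other conjugate. Let $\mathcal B$ be the trivial line bundle over $K$, extended by zero.

The trivial representation of $K$, together with $\pi(\phi)=\phi(x)$, is a system over $G/H$. Every representation induced from $\mathcal B_H$ is a multiple of the regular representation of $K$, so it does not weakly contain the trivial one. The theorem in [F1, §7.1] therefore needs an extra hypothesis. For open $H$, Corollary D gives the exact one.

**6.2. Co-amenability is not enough.** Monod and Popa [MP] showed that $H=\bigoplus_{n\ge0}\mathbb F_2$ is co-amenable in $G=\mathbb F_2\wr\mathbb Z$ but not in $\bigoplus_{n\in\mathbb Z}\mathbb F_2$. The group $G$ has the $H$-WCP, since each unitary representation $V$ is weakly contained in $V\otimes\lambda\cong\operatorname{Ind}_H^G(V|_H)$. But $H$ is not selectively co-amenable. By Theorem C, [F1, Question 1.2] has a negative answer in general.

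**6.3. Commensurated subgroups.** An open subgroup of finite index is selectively co-amenable: take $m_S$ uniform on $S$. So the conditions of Corollary D hold for every open commensurated subgroup.

**6.4. Extensively amenable actions.** Let $G$ be discrete, and suppose that its action on $G/H$ is extensively amenable [JMMS]. This means that some $G$-invariant mean on the finite subsets of $G/H$ gives full weight to the sets containing any given finite set.

Day's convexity argument gives a finitely supported probability measure $\theta$ on the finite sets containing $o$, with $\|t\theta-\theta\|_1<\varepsilon$ for $t\in C$. The selector
$$m_S=\sum_F\theta(F)\,\mathrm{unif}(F\cap S)$$
satisfies (2). Hence every Fell bundle over $G$ has the $H$-WCP.

**6.5. Thompson's group.** Let $G$ be Thompson's group $\mathsf F$, acting transitively on the dyadic rationals of $(0,1)$. Let $H$ be the stabilizer of $o=1/2$. Enumerate the dyadic rationals of $(0,1]$, and transport this enumeration affinely to each interval $(i2^{-k},(i+1)2^{-k}]$.

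For $S\in\Omega$, let $J_k(S)$ be the interval of this form, of length $2^{-k}$, that contains $\sup S$. Let $x_k(S)$ be the first point of the nonempty set $S\cap J_k(S)$ in the transported enumeration.

Each $t\in\mathsf F$ maps all sufficiently short intervals of this form affinely onto intervals of this form. So there is $k_0$, depending only on $t$, such that
$$tx_k(S)=x_{k+j}(tS)\qquad(k\ge k_0)$$
for an integer $j=j(t,S)$ with $|j|\le k_0$. The Borel maps $m_S=\frac1n\sum_{k=1}^n\delta_{x_k(S)}$ therefore satisfy (2) for large $n$.

By Remark 5.2, every Fell bundle over $\mathsf F$ has the $H$-WCP. By Theorem C, $H$ is selectively co-amenable. According to the recent work on the non-amenability of $\mathsf F$ (see [KL, Fu]), this action is not extensively amenable, so the condition in 6.4 is not necessary. Nothing else in this paper depends on that work.

## References

- [BEW] A. Buss, S. Echterhoff, R. Willett, *Amenability and weak containment for actions of locally compact groups on C\*-algebras*, Mem. Amer. Math. Soc. 301 (2024).
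- [EQ] S. Echterhoff, J. Quigg, *Full duality for coactions of discrete groups*, arXiv:math/0109217.
- [EN] R. Exel, C.-K. Ng, *Approximation property of C\*-algebraic bundles*, Math. Proc. Cambridge Philos. Soc. 132 (2002).
- [FD] J. M. G. Fell, R. S. Doran, *Representations of \*-Algebras, Locally Compact Groups, and Banach \*-Algebraic Bundles*, Vols. 1–2, Academic Press, 1988.
- [F1] D. Ferraro, *Induction, absorption and weak containment of \*-representations of Banach \*-algebraic bundles*, arXiv:2009.01064.
- [F2] D. Ferraro, *Cross-sectional C\*-algebras associated to subgroups*, arXiv:2312.02370.
- [Fo] G. B. Folland, *A Course in Abstract Harmonic Analysis*, CRC Press, 1995.
- [Fu] K. Fujiwara, *Thompson's group F is not weakly amenable*, arXiv:2610.27932.
- [JMMS] K. Juschenko, N. Matte Bon, N. Monod, M. de la Salle, *Extensive amenability and an application to interval exchanges*, arXiv:1503.04977.
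- [KMQW] S. Kaliszewski, P. S. Muhly, J. Quigg, D. P. Williams, *Fell bundles and imprimitivity theorems: Mansfield's and Fell's theorems*, arXiv:1207.6095.
- [KL] S.-h. Kim, Y. Lodha, *A note on the proof of nonamenability of F*, arXiv:2610.18360.
- [MP] N. Monod, S. Popa, *On co-amenability for groups and von Neumann algebras*, arXiv:math/0301348.
- [Ø] B. Ørsted, *Induced representations and a new proof of the imprimitivity theorem*, J. Funct. Anal. 31 (1979).
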